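\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Ideals and the orbit method for nilpotent groups]
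{Ideal structure and the orbit method for nilpotent locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D25; Secondary 22D10, 22D30, 46L05}

\begin{abstract}
We describe all ideals of the $C^*$-algebra of an arbitrary nilpotent locally compact group by sets of characters of its closed subgroups. When the group has a Lie algebra in the sense of Lazard, we deduce that the ideals correspond to the closed coadjoint invariant sets. In particular, the Kirillov map is a homeomorphism for every second countable group of this kind. This removes the regularity hypothesis from a theorem of Echterhoff and Kl\"uver.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The orbit method predicts that the ideals of the $C^*$-algebra of a nilpotent group can be read off from its coadjoint action. We prove this for every nilpotent locally compact group with a Lie algebra, and we give a substitute for groups without one.

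In \cite{Ki}, Kirillov parametrizes the dual of a simply connected nilpotent Lie group by coadjoint orbits, and conjectures that this parametrization is a homeomorphism. In \cite{Br}, Brown proves the conjecture, and a second proof is given by Joy in \cite{J}. In \cite{H}, Howe takes the method to a class of locally compact groups. Divisible discrete groups are treated in \cite{CMP}, and $p$-adic groups in \cite{BS}. In \cite{EK}, Echterhoff and Kl\"uver give a common framework. They consider a second countable group $G$ obtained by the Campbell--Hausdorff formula from a locally compact Lie algebra $\g$ over $\Z[1/k!]$ of class at most $k$, and construct a continuous surjection from the space of coadjoint quasi-orbits onto $\Prim C^*(G)$. They prove that it is a homeomorphism if $\g$ is {\em regular}, which means that the sum of two closed subalgebras is closed whenever one normalizes the other. Without this hypothesis they leave even injectivity open. Regularity is a strong restriction. It fails for every non-zero nilpotent Lie algebra of the form $\mathfrak{n}\otimes_\Q\mathbb{A}$ over the adeles, because $\Q+\R$ is not closed in $\mathbb{A}$. It also fails for restricted products of finite Lie algebras such as the one in Section~\ref{Sec:typeI}.

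Our aim is to settle this problem. We show that the Kirillov map is always a homeomorphism (Corollary~\ref{Cor:homeo}). Without any countability assumption, the ideals of $C^*(G)$ correspond to the closed invariant subsets of the Pontryagin dual of $\g$ (Theorem~\ref{Thm:Kir}). We obtain this from a description of the ideals which uses no Lie algebra (Theorem~\ref{MainThm}). That description holds for all nilpotent locally compact groups, including unipotent groups over local fields of small characteristic.

Here is an outline. In Section~\ref{Sec:mono}, we introduce the space of characters of closed subgroups, and compute some restrictions of induced representations (Lemma~\ref{Lem:res}). This computation is valid when the product of the two subgroups is not closed, and it takes the place of regularity. In Section~\ref{Sec:irr}, we construct enough irreducible representations. In Section~\ref{Sec:adm}, we define admissible sets of characters, and show that they are determined by these irreducible representations (Proposition~\ref{Prop:leaves}). In Section~\ref{Sec:YI}, we attach an admissible set to each ideal, and in Section~\ref{Sec:main} we prove that this is a bijection. In Section~\ref{Sec:Kir}, we translate admissible sets into coadjoint invariant sets. In Section~\ref{Sec:typeI}, we remove regularity also from the type I criterion of \cite{EK}, and show that the converse of this criterion is false.

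The reduction step of Section~\ref{Sec:irr} is due to Howe \cite{H} (see \cite[Section~3]{EK}). The idea of arguing by induction with varying subgroups is due to Joy \cite{J}. The maps $I\mapsto Y_I$ and $Y\mapsto I_Y$, and the word ``admissible'', are used in the same way in \cite{Ka} to list the ideals of another class of possibly non-separable $C^*$-algebras. The general results which we quote are collected in Appendix~\ref{Sec:app}. No earlier case of Kirillov's conjecture is used.

\section{Monomial representations}\label{Sec:mono}

In what follows, $G$ is a locally compact group which is nilpotent of class at most $k\geq 1$. It need not be second countable. Representations are unitary and strongly continuous, a character is a continuous homomorphism to $\T$, and ideals are closed and two-sided. We write $\prec$ for weak containment and $\sim$ for weak equivalence. We set $[x,y]=xyx^{-1}y^{-1}$. For a closed subgroup $H$, we set $C^1(H)=H$ and $C^{j+1}(H)=\overline{[H,C^j(H)]}$. Thus $C^{k+1}(G)=\{1\}$.

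We denote by $\Sub(G)$ the compact Hausdorff space of closed subgroups of $G$ with the Chabauty topology. A net $H_i$ converges to $H$ if every neighborhood of a point of $H$ eventually meets $H_i$, and every compact set disjoint from $H$ is eventually disjoint from $H_i$. We often use the fact that a group of characters of a locally compact abelian group is dense in the dual group if it separates points.

\begin{definition}\label{Def:triple}
A {\em triple} $(H,Z,\psi)$ consists of $H\in\Sub(G)$, a closed normal subgroup $Z$ of $H$, and a character $\psi$ of $Z$ with $\psi([H,Z])=1$. For a closed subgroup $A$ with $[H,A]\subset Z\subset A\subset H$, we set
\[
\ip{x}{a}=\psi([x,a])\quad (x\in H,\ a\in A),\qquad
A^\psi=\{x\in H\mid \ip{x}{A}=1\}.
\]
\end{definition}

Since $\psi$ is invariant under $H$, the pairing $\ip{x}{a}$ is a character in each variable. Hence $A^\psi$ is a closed subgroup containing $[H,H]$ and $Z$.

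In Section~\ref{Sec:Kir}, we shall allow only those subgroups which are subalgebras. The next definition lets us treat that case and the general case together.

\begin{definition}\label{Def:suff}
A closed, conjugation invariant subset $\cS$ of $\Sub(G)$ containing $\{1\}$ and $G$ is {\em sufficient} if the following hold.
\begin{enumerate}
\item If $R,N\in\cS$ and $R$ normalizes $N$, then $R\cap N$, $\overline{RN}$ and all $C^j(R)$ are in $\cS$.
\item If $H,Z,A\in\cS$ are as in Definition~\ref{Def:triple}, then $A^\psi\in\cS$.
\item If $(H,Z,\psi)$ is a triple with $H,Z\in\cS$ and $[H,H]\subset Z$, then there exists $A\in\cS$ with $Z\subset A\subset H$ and $A^\psi=A$.
\end{enumerate}
\end{definition}

\begin{lemma}
The set $\Sub(G)$ is sufficient.
\end{lemma}

\begin{proof}
Only (iii) needs a proof. By Zorn's lemma, there is a subgroup $A$ with $Z\subset A\subset H$ which is maximal subject to $\psi([A,A])=1$. It is closed by maximality. For $x\in A^\psi$, the group generated by $A$ and $x$ satisfies the same condition. Hence $A^\psi=A$.
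\end{proof}

We now fix a sufficient set $\cS$, and consider only triples with $H,Z\in\cS$. For $H\in\cS$, the members of $\cS$ contained in $H$ form a sufficient set for $H$. Thus whatever we prove for $G$ holds for $H$.

\begin{definition}
For $H\in\cS$, let $X(H)$ be the set of pairs $y=(R,\chi)$ where $R\in\cS$, $R\subset H$, and $\chi$ is a character of $R$. We set $\pi_y^H=\Ind_R^H\chi$. We write $X=X(G)$ and $\pi_y=\pi_y^G$.
\end{definition}

We topologize $X(H)$ by identifying a pair with its graph in $\Sub(G\times\T)$. The group $H$ acts on $X(H)$ by $x\cdot(R,\chi)=(xRx^{-1},x\cdot\chi)$, where $(x\cdot\chi)(r)=\chi(x^{-1}rx)$. A restriction of $\chi$ is often denoted again by $\chi$.

\begin{lemma}\label{Lem:res}
Let $H,N\in\cS$ satisfy $[H,H]\subset N\subset H$. For $(R,\chi)\in X(H)$, we have
\[
(\Ind_R^H\chi)|_N\sim\big\{x\cdot \Ind_{R\cap N}^N\chi\ \big|\ x\in H\big\}.
\]
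\end{lemma}

\begin{proof}
Let $\gamma$ run over the characters of $H/N$. The restrictions $\gamma|_R$ separate the points of $R/(R\cap N)$, and hence are dense in its dual. By Proposition~\ref{Prop:ind}, we get $\{\gamma|_R\,\chi\}_\gamma\sim\Ind_{R\cap N}^R\chi$, and therefore
\[
\{\gamma\otimes\Ind_R^H\chi\}_\gamma
\sim\Ind_{R\cap N}^H\chi\cong\Ind_N^H\Ind_{R\cap N}^N\chi .
\]
We restrict both sides to $N$. Each $\gamma$ becomes trivial, and Proposition~\ref{Prop:ind}~(iii) applies to the right hand side.
\end{proof}

\section{Irreducible representations attached to triples}\label{Sec:irr}

\begin{definition}
The {\em depth} of a triple $\ft=(H,Z,\psi)$ is the least $m\geq0$ with $C^{m+1}(H)\subset Z$. A pair $(R,\chi)\in X(H)$ {\em lies over} $\ft$ if $Z\subset R$ and $\chi|_Z=\psi$.
\end{definition}

To each triple $\ft=(H,Z,\psi)$ of depth $m\geq1$, we attach two groups $A,N\in\cS$. If $m\geq2$, we set $A=\overline{Z\,C^m(H)}$. If $m=1$, we choose $A$ as in Definition~\ref{Def:suff}~(iii), once and for all. In both cases we have $[H,A]\subset Z$, and we set $N=A^\psi$. Then
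\[
Z\subset A\subset N\subset H,\qquad [H,H]\subset N,\qquad C^m(N)\subset A .
\]
Indeed, $N=A$ when $m=1$, and $C^m(H)\subset C^2(H)\subset N$ when $m\geq2$. Whenever a triple of positive depth is under discussion, $A$ and $N$ mean these groups.

\begin{definition}
A {\em child} of a triple $(H,Z,\psi)$ of positive depth is a triple $(N,A,\psi')$ where $\psi'$ is a character of $A$ extending $\psi$.
\end{definition}

Every such $\psi'$ gives a triple, because $\psi([N,A])=1$. A child has smaller depth than its parent. Hence the following recursion stops after at most $k$ steps.

\begin{definition}
The only {\em leaf} of a triple $(H,H,\psi)$ of depth $0$ is the pair $(H,\psi)$. The leaves of a triple of positive depth are the leaves of its children.
\end{definition}

By induction, every leaf of $\ft$ lies over $\ft$. In the next two proofs, note that the characters $\ip{\cdot}{a}$ for $a\in A$ are dense in the dual of $H/N$, by the definition of $N$.

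\begin{proposition}[{cf.\ \cite[Section~3]{EK}}]\label{Prop:irr}
For a leaf $y$ of a triple $(H,Z,\psi)$, the representation $\pi_y^H$ is irreducible.
\end{proposition}

\begin{proof}
We use induction on the depth, the case of depth $0$ being trivial. Let $y$ be a leaf of a child $(N,A,\psi')$. Then $\rho=\pi_y^N$ is irreducible, and $\rho(a)=\psi'(a)1$ for $a\in A$ because $\psi'$ is invariant under $N$. In $\pi_y^H\cong\Ind_N^H\rho$, an element $a\in A$ acts as multiplication by the function
\[
xN\longmapsto\psi'(x^{-1}ax)=\psi'(a)\overline{\ip{x}{a}} .
\]
Hence an operator commuting with $\pi_y^H$ commutes with multiplication by a dense set of characters of $H/N$, and by strong continuity with all of them. By integration it commutes with the Fourier transforms of integrable functions on the dual group, and so with $C_0(H/N)$. It is a scalar by Proposition~\ref{Prop:ind}~(vi).
\end{proof}

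\begin{proposition}[{cf.\ \cite[Proposition~5]{H}}]\label{Prop:enough}
Let $\ft=(H,Z,\psi)$ be a triple, and $\pi$ be a representation of $H$ with $\pi|_Z=\psi 1$. Then there is a set $L$ of leaves of $\ft$ such that $\pi\sim\{\pi_y^H\mid y\in L\}$.
\end{proposition}

\begin{proof}
Again we use induction on the depth, and depth $0$ is trivial. For $a\in A$ and $x\in H$, we have $\pi(a)^{-1}\pi(x)\pi(a)=\ip{x}{a}\pi(x)$. Thus $\pi\cong\ip{\cdot}{a}\otimes\pi$, and Proposition~\ref{Prop:ind}~(iv) gives $\pi\sim\Ind_N^H(\pi|_N)$. The representation $\pi|_N$ is weakly equivalent to the set of irreducible representations $\rho$ of $N$ with $\rho\prec\pi|_N$. Such a $\rho$ satisfies $\rho|_Z=\psi1$, so that $\rho(A)$ commutes with $\rho(N)$. By Schur's lemma, $\rho|_A=\psi'1$ for a child $(N,A,\psi')$. We apply the induction hypothesis to each $\rho$, and induce to $H$.
\end{proof}

\section{Admissible sets and their leaves}\label{Sec:adm}

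\begin{definition}\label{Def:adm}
Let $H\in\cS$. A subset $Y$ of $X(H)$ is {\em admissible} if the following hold.
\begin{enumerate}
\item $Y$ is closed and invariant under $H$.
\item If a pair in $X(H)$ extends a pair in $Y$, then it is in $Y$.
\item Let $(R,\chi)\in X(H)$ and $R_0\in\cS$ with $[R,R]\subset R_0\subset R$. If $(R,\gamma\chi)\in Y$ for all characters $\gamma$ of $R/R_0$, then $(R_0,\chi)\in Y$.
\end{enumerate}
\end{definition}

If $Y\subset X(H)$ is admissible and $H'\in\cS$ is contained in $H$, then $Y\cap X(H')$ is an admissible subset of $X(H')$.

\begin{lemma}\label{Lem:exch}
Let $y=(R,\chi)$ lie over a triple $\ft=(H,Z,\psi)$ of positive depth. Set $R_0=R\cap N$ and $R_1=\overline{R_0A}$, and let $E(y)$ be the set of pairs $(R_1,\chi_1)$ with $\chi_1=\chi$ on $R_0$. Then we have the following.
\begin{enumerate}
\item $[R_1,R_1]\subset R_0\cap\ker\chi$.
\item Each member of $E(y)$ lies over a child of $\ft$.
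\item For admissible $Y\subset X(H)$, we have $y\in Y$ if and only if $E(y)\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\ker\psi$ is normal in $H$ and is contained in the closed group $K=R_0\cap\ker\chi$. Modulo $\ker\psi$, the group $A$ is central in $N$. Hence $[R_0A,R_0A]\subset[R_0,R_0]\ker\psi\subset K$, and we pass to the closure.

(ii) We have $A\subset R_1\subset N$ and $Z\subset R_0$. Thus $(R_1,\chi_1)$ lies over $(N,A,\chi_1|_A)$.

(iii) We show that both conditions are equivalent to $(R_0,\chi)\in Y$. This last condition implies the other two by Definition~\ref{Def:adm}~(ii).

Suppose $y\in Y$. Each $a\in A$ normalizes $R$ because $[A,R]\subset Z\subset R$, and we have $a\cdot\chi=\ip{\cdot}{a}\chi$. The characters $\ip{\cdot}{a}$ separate the points of the abelian group $R/R_0$, and so are dense in its dual. The map $\gamma\mapsto(R,\gamma\chi)$ is continuous on this dual. Since $Y$ is closed and invariant, it contains $(R,\gamma\chi)$ for all $\gamma$. By Definition~\ref{Def:adm}~(iii), we get $(R_0,\chi)\in Y$.

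Suppose $E(y)\subset Y$. By (i), $R_0/K$ is a closed subgroup of the locally compact abelian group $R_1/K$. Hence $\chi|_{R_0}$ extends to a character $\chi_1$ of $R_1$, and $E(y)$ consists of the pairs $(R_1,\gamma\chi_1)$ for the characters $\gamma$ of $R_1/R_0$. Again Definition~\ref{Def:adm}~(iii) gives $(R_0,\chi)\in Y$.
\end{proof}

\begin{proposition}\label{Prop:leaves}
Let $y$ lie over a triple $\ft=(H,Z,\psi)$. There is a set $L(y)$ of leaves of $\ft$ such that, for every admissible $Y\subset X(H)$, we have $y\in Y$ if and only if $L(y)\subset Y$.
\end{proposition}

\begin{proof}
If the depth is $0$, set $L(y)=\{y\}$. Otherwise, each $z\in E(y)$ lies over a child, and so has a set $L(z)$ by induction. Let $L(y)$ be the union of these sets. The assertion follows from Lemma~\ref{Lem:exch}~(iii) and the induction hypothesis applied to $Y\cap X(N)$.
\end{proof}

Every pair in $X(H)$ lies over $(H,\{1\},1)$. We call the leaves of this triple the {\em leaves of $H$}.

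\section{$Y_I$ is admissible and determines $I$}\label{Sec:YI}

\begin{definition}
For an ideal $I$ of $C^*(G)$ and a subset $Y$ of $X$, we set
\[
Y_I=\{y\in X\mid I\subset\ker\pi_y\},\qquad I_Y=\bigcap_{y\in Y}\ker\pi_y ,
\]
where $I_\emptyset=C^*(G)$.
\end{definition}

\begin{proposition}\label{Prop:IYI}
Every ideal $I$ of $C^*(G)$ is the intersection of the ideals $\ker\pi_y$ for the leaves $y$ of $G$ which are in $Y_I$. In particular, $I_{Y_I}=I$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{Prop:enough} to $(G,\{1\},1)$ and a representation with kernel $I$.
\end{proof}

\begin{proposition}\label{Prop:YIadm}
For every ideal $I$ of $C^*(G)$, the subset $Y_I$ of $X$ satisfies the three conditions of Definition~\ref{Def:adm}.
\end{proposition}

\begin{proof}
Conjugate pairs induce equivalent representations, so $Y_I$ is invariant. It is closed by Proposition~\ref{Prop:Fell}~(iii) and (iv). If $(R',\chi')$ extends $(R,\chi)$, then $\chi'\prec\Ind_R^{R'}\chi$ by Proposition~\ref{Prop:ind}~(v), because nilpotent groups are amenable. In the situation of Definition~\ref{Def:adm}~(iii), we have $\Ind_{R_0}^R\chi\sim\{\gamma\chi\}_\gamma$ by Proposition~\ref{Prop:ind}~(iv). Inducing these two relations to $G$, we get the conditions (ii) and (iii).
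\end{proof}

\section{Every admissible set comes from an ideal}\label{Sec:main}

Let $Y\subset X$ be admissible. We have to show that a pair $z$ with $\pi_z\prec\{\pi_y\mid y\in Y\}$ is itself in $Y$. We shall go down from $G$ to the subgroups occurring in $Y$ in $k$ steps.

For $R\in\cS$ and $j=1,\ldots,k+1$, we set $R^{(j)}=\overline{R\,C^j(G)}\in\cS$. Then $R^{(1)}=G$ and $R^{(k+1)}=R$. Since $C^j(G)$ is central modulo $C^{j+1}(G)$, we have
\begin{equation}\label{Eq:chain}
[R^{(j)},R^{(j)}]\subset R^{(j+1)}\subset R^{(j)} .
\end{equation}
We define
\[
\cF_j=\big\{\big(R^{(j)},\Ind_R^{R^{(j)}}\chi\big)\ \big|\ (R,\chi)\in Y\big\}.
\]
Weak containment and convergence for representations of varying subgroups are understood as explained before Proposition~\ref{Prop:Fell}.

\begin{lemma}\label{Lem:step}
Let $j\leq k$, and let $\sigma$ be an irreducible representation of $H\in\cS$ with $(H,\sigma)\prec\cF_j$. Then there exists $M\in\cS$ with $[H,H]\subset M\subset H$ and $(M,\sigma|_M)\prec\cF_{j+1}$.
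\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:net}, there is a net $(R_i,\chi_i)$ in $Y$ such that $(R_i^{(j)},\sigma_i)$ converges to $(H,\sigma)$, where $\sigma_i$ is induced from $\chi_i$ to $R_i^{(j)}$. In particular $R_i^{(j)}\to H$. Since $\cS$ is compact, we may assume that $R_i^{(j+1)}$ converges to some $M\in\cS$. From \eqref{Eq:chain} we get $[H,H]\subset M\subset H$. By Proposition~\ref{Prop:Fell}~(ii), the restrictions of $\sigma_i$ to $R_i^{(j+1)}$ converge to $(M,\sigma|_M)$.

It remains to see that each of these restrictions is weakly contained in $\cF_{j+1}$. The group $R_i^{(j+1)}$ is normal in $R_i^{(j)}$. By Proposition~\ref{Prop:ind}~(i) and (iii), the restriction of $\sigma_i$ is weakly equivalent to the set of representations of $R_i^{(j+1)}$ induced from the pairs $x\cdot(R_i,\chi_i)$ for $x\in R_i^{(j)}$. These pairs are in $Y$, and $(xR_ix^{-1})^{(j+1)}=R_i^{(j+1)}$. Hence all these representations belong to $\cF_{j+1}$.
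\end{proof}

\begin{lemma}\label{Lem:down}
Let $1\leq j\leq k+1$, $H\in\cS$ and $z\in X(H)$. If $(H,\pi_z^H)\prec\cF_j$, then $z\in Y$.
\end{lemma}

\begin{proof}
We first reduce, for a fixed $j$, to the case where $\pi_z^H$ is irreducible. Let $L(z)$ be the set of leaves of $H$ given by Proposition~\ref{Prop:leaves}. By Proposition~\ref{Prop:YIadm} for the group $H$, the set $\{w\in X(H)\mid \pi_w^H\prec\pi_z^H\}$ is admissible. It contains $z$, and hence $L(z)$. Thus $(H,\pi_w^H)\prec\cF_j$ for every $w\in L(z)$, and $\pi_w^H$ is irreducible by Proposition~\ref{Prop:irr}. If all these $w$ are in $Y$, then so is $z$, because $Y\cap X(H)$ is admissible.

Now let $z=(S,\varphi)$ with $\sigma=\pi_z^H$ irreducible. We use downward induction on $j$. The members of $\cF_{k+1}$ are the pairs in $Y$, and are one-dimensional. If $(H,\sigma)\prec\cF_{k+1}$, then $\sigma$ has commutative image, and so is one-dimensional. This forces $S=H$ and $\sigma=\varphi$. By Lemma~\ref{Lem:net} and Proposition~\ref{Prop:Fell}~(iv), $z$ is in the closure of $Y$, which is $Y$.

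Let $j\leq k$, and take $M$ as in Lemma~\ref{Lem:step}. By Lemma~\ref{Lem:res}, we have
\[
\big(M,\Ind_{S\cap M}^M\varphi\big)\prec(M,\sigma|_M)\prec\cF_{j+1}.
\]
The induction hypothesis gives $(S\cap M,\varphi)\in Y$. Since $z$ extends this pair, we get $z\in Y$.
\end{proof}

\begin{theorem}\label{MainThm}
Let $G$ be a nilpotent locally compact group, and let $\cS$ be $\Sub(G)$ or any other sufficient set. Then $I\mapsto Y_I$ and $Y\mapsto I_Y$ are mutually inverse, order reversing bijections between the ideals of $C^*(G)$ and the admissible subsets of $X$.
\end{theorem}

\begin{proof}
For admissible $Y$, the inclusion $Y\subset Y_{I_Y}$ is trivial, and the opposite inclusion is Lemma~\ref{Lem:down} for $j=1$ and $H=G$. The rest is Proposition~\ref{Prop:IYI} and Proposition~\ref{Prop:YIadm}.
\end{proof}

\section{Coadjoint orbits}\label{Sec:Kir}

We set $\Lambda=\Z[1/k!]$. From now on, $\g$ is a Lie algebra over $\Lambda$ which is nilpotent of class at most $k$. We assume that $(\g,+)$ is a locally compact group, and that the bracket $[\cdot,\cdot]_\g$ and the multiplications by elements of $\Lambda$ are continuous. The group $G$ is the space $\g$ with the Campbell--Hausdorff product. This includes all nilpotent $k$-Lie pairs of \cite{EK}. We let $\cS$ be the set of closed $\Lambda$-subalgebras of $\g$.

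For $H\in\cS$, we denote by $H^*$ the Pontryagin dual of $(H,+)$, written multiplicatively. The restriction map $\g^*\to H^*$ is an open surjection. The coadjoint action is given by $(x\cdot f)(u)=f(x^{-1}ux)$. By Proposition~\ref{Prop:Laz}, the product and the sum induce the same group structure on $H/[H,H]$. Hence the characters of the group $H$ are exactly the elements of $H^*$ which are trivial on $[H,H]$.

\begin{lemma}\label{Lem:Lie}
For $H,Z,A\in\cS$ as in Definition~\ref{Def:triple}, we have $\ip{x}{a}=\psi([x,a]_\g)$. The set $\cS$ is sufficient.
\end{lemma}

\begin{proof}
By Proposition~\ref{Prop:Laz}, $Z$ and $A$ are ideals of $H$, $[H,A]_\g\subset Z$, and $\psi$ is trivial on the ideal $J=[H,Z]_\g$. Modulo $J$, the element $[x,a]_\g$ is central, and so it equals $[x,a]$ by the Campbell--Hausdorff formula. This proves the formula.

The set $\cS$ is closed because the operations of $\g$ are continuous. It is conjugation invariant and satisfies Definition~\ref{Def:suff}~(i) by Proposition~\ref{Prop:Laz}. The formula shows that $A^\psi$ is an additive subgroup. It is a $\Lambda$-module since $[\lambda x,a]_\g=[x,\lambda a]_\g$, and a subalgebra since it contains $[H,H]$. This proves (ii). For (iii), take a $\Lambda$-submodule $A$ with $Z\subset A\subset H$ which is maximal subject to $\psi([A,A]_\g)=1$. It is a closed subalgebra. For $x\in A^\psi$, the module $A+\Lambda x$ satisfies the same condition. Hence $A^\psi=A$.
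\end{proof}

\begin{definition}
For $y=(R,\chi)\in X$, we set $F(y)=\{f\in\g^*\mid f|_R=\chi\}$, which is not empty. For $\Omega\subset\g^*$ and $Y\subset X$, we set
\[
Y(\Omega)=\{y\in X\mid F(y)\subset\Omega\},\qquad \Omega(Y)=\bigcup_{y\in Y}F(y).
\]
\end{definition}

\begin{lemma}\label{Lem:two}
If $\Omega$ is closed and invariant, then $Y(\Omega)$ is admissible. If $Y$ is admissible, then $\Omega(Y)$ is closed and invariant.
\end{lemma}

\begin{proof}
Invariance is clear in both assertions. A pair $y\in X$ is also a character of a closed subgroup of the abelian group $(\g,+)$. The representation of $(\g,+)$ induced from it is weakly equivalent to $F(y)$. Hence, if $y_i\to y$, Proposition~\ref{Prop:Fell}~(iii) and (iv) for $(\g,+)$ show that $F(y)$ lies in the closure of $\bigcup_iF(y_i)$. Thus $Y(\Omega)$ is closed. It clearly satisfies Definition~\ref{Def:adm}~(ii). It satisfies (iii) because $F(R_0,\chi)=\bigcup_\gamma F(R,\gamma\chi)$ in that situation.

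Let $f_i\to f$ in $\g^*$ with $(R_i,f_i|_{R_i})\in Y$. We may assume that $R_i\to R\in\cS$. Then the graphs of $f_i|_{R_i}$ converge to the graph of $f|_R$. Hence $(R,f|_R)$ is a pair, and it is in $Y$. Thus $\Omega(Y)$ is closed.
\end{proof}

Take $f\in\g^*$. If $(H,Z,f|_Z)$ is a triple of positive depth, then $f$ is trivial on $[A,A]$, and so $(N,A,f|_A)$ is a child of it. Starting from $(G,\{1\},1)$, we get in this way a finite sequence of triples, which we call the {\em branch} of $f$. It ends in a leaf $\ell(f)$ of $G$. Since leaves lie over their triples, $\ell(f)$ is the only leaf $y$ of $G$ with $f\in F(y)$. In particular, every leaf of $G$ is of the form $\ell(f)$.

\begin{lemma}\label{Lem:ell}
For admissible $Y\subset X$, we have $\Omega(Y)=\{f\in\g^*\mid\ell(f)\in Y\}$.
\end{lemma}

\begin{proof}
One inclusion holds because $f\in F(\ell(f))$. Conversely, suppose that $y=(R,f|_R)\in Y$ lies over a triple of positive depth in the branch of $f$. By Lemma~\ref{Lem:exch}~(i), $f|_{R_1}$ is a character of the group $R_1$. Thus $(R_1,f|_{R_1})\in E(y)\subset Y$, and this pair lies over the next triple of the branch. For $f\in\Omega(Y)$, we can start this argument at $(G,\{1\},1)$, and we end with $\ell(f)\in Y$.
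\end{proof}

\begin{lemma}\label{Lem:Puk}
For $f\in\g^*$, we have $F(\ell(f))\subset\overline{G\cdot f}$.
\end{lemma}

\begin{proof}
For $H\in\cS$, set $F_H=\{f'\in\g^*\mid f'|_H=f|_H\}$. Since $F_G=\{f\}$, it suffices to show $F_N\subset\overline{A\cdot F_H}$ for each triple $(H,Z,f|_Z)$ of positive depth. For $a\in A$ and $x\in H$, we have $a^{-1}xa=e^{-\ad a}x\in x+[x,a]_\g+[H,Z]_\g$. Hence
\begin{equation}\label{Eq:twist}
(a\cdot f)|_H=\ip{\cdot}{a}\,f|_H .
\end{equation}
The set $a\cdot F_H$ is the inverse image of this element of $H^*$. The characters $\ip{\cdot}{a}$ are dense in the annihilator of $N$ in $H^*$. Since $\g^*\to H^*$ is open, $A\cdot F_H$ is dense in $F_N$.
\end{proof}

\begin{proposition}\label{Prop:OY}
The maps $\Omega\mapsto Y(\Omega)$ and $Y\mapsto\Omega(Y)$ are mutually inverse bijections between the closed invariant subsets of $\g^*$ and the admissible subsets of $X$.
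\end{proposition}

\begin{proof}
They are well-defined by Lemma~\ref{Lem:two}. We have $\Omega(Y(\Omega))=\Omega$ by Lemma~\ref{Lem:Puk}. Let $Y$ be admissible. It is contained in the admissible set $Y'=Y(\Omega(Y))$. If a leaf $\ell(f)$ is in $Y'$, then $f\in\Omega(Y)$, and so $\ell(f)\in Y$ by Lemma~\ref{Lem:ell}. Thus $Y$ and $Y'$ contain the same leaves of $G$. By Proposition~\ref{Prop:leaves}, they are equal.
\end{proof}

\begin{definition}
For $f\in\g^*$, let $P_f$ be the primitive ideal $\ker\pi_{\ell(f)}$. For an ideal $I$ of $C^*(G)$, we set $\Omega_I=\{f\in\g^*\mid I\subset P_f\}$. For a representation $\pi$ of $G$, we write $\Omega_\pi=\Omega_{\ker\pi}$.
\end{definition}

\begin{theorem}\label{Thm:Kir}
The maps $I\mapsto\Omega_I$ and $\Omega\mapsto\bigcap_{f\in\Omega}P_f$ are mutually inverse, order reversing bijections between the ideals of $C^*(G)$ and the closed invariant subsets of $\g^*$. We have
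\[
\Omega_{\pi_y}=\overline{G\cdot F(y)}\quad(y\in X),\qquad
\Omega_{P_f}=\overline{G\cdot f}\quad(f\in\g^*).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:ell}, $\Omega_I=\Omega(Y_I)$. Hence $I\mapsto\Omega_I$ is an anti-isomorphism of ordered sets by Theorem~\ref{MainThm} and Proposition~\ref{Prop:OY}. Its inverse is as stated by Proposition~\ref{Prop:IYI}. Since $Y_I=Y(\Omega_I)$, we have $I\subset\ker\pi_y$ if and only if $F(y)\subset\Omega_I$. Therefore $\Omega_{\pi_y}$ is the smallest closed invariant set containing $F(y)$. The last formula follows from this and Lemma~\ref{Lem:Puk}.
\end{proof}

\begin{remark}
It follows that $P_f=\ker\pi_y$ for every $y\in X$ satisfying the Puk\'anszky condition $f\in F(y)\subset\overline{G\cdot f}$. Thus $P_f$ does not depend on the choices made in Section~\ref{Sec:irr}, and $f\mapsto P_f$ commutes with topological automorphisms of $\g$. The proof of Lemma~\ref{Lem:Puk} works for any $Z,A\in\cS$ as in Definition~\ref{Def:triple}, with $N=A^\psi$. Hence every polarization obtained by repeating Howe's reduction satisfies the Puk\'anszky condition, and $f\mapsto P_f$ is the Kirillov map of \cite{EK}.
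\end{remark}

The {\em quasi-orbit space} is the quotient space of $\g^*$ in which two points are identified when their orbits have the same closure.

\begin{corollary}\label{Cor:homeo}
The map $f\mapsto P_f$ induces a homeomorphism from the quasi-orbit space onto a subspace of $\Prim C^*(G)$. If $G$ is second countable, then this subspace is all of $\Prim C^*(G)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Kir}, $P_f=P_{f'}$ if and only if $\overline{G\cdot f}=\overline{G\cdot f'}$. The closed sets of the quasi-orbit space are the images of the closed invariant sets. These are the sets $\Omega_I$, that is, the inverse images of the closed subsets of $\Prim C^*(G)$. This proves the first assertion.

Let $G$ be second countable, and $P$ be a primitive ideal. Since $P$ is prime, $\Omega_P$ is not empty and is not a union of two proper closed invariant subsets. Hence $G\cdot U$ is dense in $\Omega_P$ for every non-empty relatively open $U\subset\Omega_P$. Letting $U$ run over a countable base, we find by Baire's theorem a point $f$ whose orbit is dense in $\Omega_P$. Then $P=P_f$.
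\end{proof}

The usual rules of the orbit method hold in the same generality.

\begin{corollary}\label{Cor:funct}
Let $H\in\cS$, and let $p\colon\g^*\to H^*$ be the restriction. For representations $\pi,\pi'$ of $G$ and $\sigma$ of $H$, we have
\[
\Omega_{\Ind_H^G\sigma}=\overline{G\cdot p^{-1}(\Omega_\sigma)},\qquad
\Omega_{\pi|_H}=\overline{p(\Omega_\pi)},\qquad
\Omega_{\pi\otimes\pi'}=\overline{\Omega_\pi\Omega_{\pi'}} .
\]
\end{corollary}

\begin{proof}
An intersection of ideals corresponds to the closure of the union of their sets. Since $p$ is continuous and open, Proposition~\ref{Prop:enough} reduces each formula to representations induced from pairs. For these, the first formula follows from Theorem~\ref{Thm:Kir} and induction in stages.

For the second, we may assume $[G,G]\subset H$ by \eqref{Eq:chain}. Let $\pi=\pi_y$ with $y=(R,\chi)$, and let $F'\subset H^*$ be the set of extensions of $\chi|_{R\cap H}$. Lemma~\ref{Lem:res} gives $\Omega_{\pi|_H}=\overline{G\cdot F'}$. The set $p(F(y))$ is dense in $F'$, because the characters of the additive group $\g/R$ separate the points of $H/(R\cap H)$. This proves the second formula.

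The outer tensor product of $\pi_y$ and $\pi_{y'}$ is induced from the product pair in $G\times G$. Hence its set is $\Omega_{\pi_y}\times\Omega_{\pi_{y'}}$. Restricting to the diagonal, we get the third formula.
\end{proof}

\section{Locally closed orbits}\label{Sec:typeI}

For regular $\g$, the following is proved in \cite[Theorem~1.3]{EK}.

\begin{proposition}\label{Prop:GCR}
Let $G$ be second countable and $f\in\g^*$. If $G\cdot f$ is locally closed, then $\pi_{\ell(f)}(C^*(G))$ contains the compact operators. If $G\cdot f$ is closed, then it is equal to the compact operators.
\end{proposition}

\begin{proof}
Let $(H,Z,f|_Z)$ be a triple such that the orbit $O=H\cdot f|_H$ is locally closed in $H^*$. We claim that $H$ has only one irreducible representation $\pi$ with $\Omega_\pi=\overline{O}$, up to equivalence. We use induction on the depth. For depth $0$, such a $\pi$ is the character $f|_H$.

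Suppose that the depth is positive. Let $p\colon H^*\to N^*$ be the restriction. The elements of $\ker p$ are fixed by $H$, since $[H,H]\subset N$. By \eqref{Eq:twist}, multiplication by $\gamma\in\ker p$ preserves $\overline{O}$. Both $O$ and $\gamma O$ are then open dense orbits in $\overline{O}$, so that $\gamma O=O$. It follows that $p(O)$ is open in the closed set $p(\overline{O})$. Being a locally compact orbit of a second countable group, $p(O)$ is homeomorphic to $H/H_0$, where $H_0$ is the stabilizer of $f|_N$. We have $H_0\subset N$, since $N$ is the stabilizer of $f|_A$. Therefore $N\cdot f|_N$ is locally closed, and $p(O)/N$ is homeomorphic to $H/N$.

Let $Q$ be the primitive ideal of $C^*(N)$ attached to $f|_N$. By Corollary~\ref{Cor:homeo} for $N$, the map $xN\mapsto x\cdot Q$ is a homeomorphism of $H/N$ onto a locally closed subset of $\Prim C^*(N)$. By Corollary~\ref{Cor:funct}, the kernel of $\pi|_N$ is $\bigcap_x x\cdot Q$. Proposition~\ref{Prop:Green}~(i) shows that $\pi\cong\Ind_N^H\rho$ for an irreducible representation $\rho$ with kernel $Q$. This $\rho$ is unique by the induction hypothesis, and the claim follows.

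For $H=G$, the claim and Proposition~\ref{Prop:Green}~(ii) give the first assertion. If the orbit is closed, then $P_f$ is maximal by Theorem~\ref{Thm:Kir}, which gives the second.
\end{proof}

\begin{proposition}
There exist a second countable $\g$ of class $3$ and $f\in\g^*$ such that $C^*(G)/P_f$ is the algebra of compact operators, although $G\cdot f$ is not locally closed.
\end{proposition}

\begin{proof}
Take a prime $q\geq5$. Let $K$ be the compact ring of all sequences in $\mathbb{F}_q$, and $D$ be its ideal of finitely supported sequences with the discrete topology. On $\g=D\times K\times D\times D$, we define a continuous bracket by
\[
[(t,u,v,w),(t',u',v',w')]_\g=(0,\,0,\,tu'-t'u,\,tv'-t'v).
\]
This is a Lie algebra of class $3$ over $\Z[1/6]$, and $\g^*=K\times D\times K\times K$. Take $f=(0,0,0,1)$, where $1$ is the unit of $K$. The group $G$ is the semidirect product of the abelian ideal $B=\{t=0\}$ by $D$. For $x=(s,0,0,0)$ and $b=(0,u',v',w')$, we compute
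\[
f\circ e^{\ad x}\circ e^{\ad b}=(-su'-v',\,s^2/2,\,s,\,1).
\]
Hence $G\cdot f=D\times E$ where $E=\{(s^2/2,s,1)\mid s\in D\}\subset B^*$. Each element of $D$ has only finitely many square roots, so $E$ is closed and discrete. Thus $\overline{G\cdot f}=K\times E$, and $G\cdot f$ is not open in its closure.

The pair $y=(B,f|_B)$ satisfies $f\in F(y)\subset\overline{G\cdot f}$, so that $P_f=\ker\pi_y$. We have $C^*(G)=C_0(B^*)\rtimes D$, and $D$ acts freely and transitively on $E$. Therefore the image of $\pi_y$ is $C_0(E)\rtimes D$, the algebra of compact operators on $\ell^2(D)$.
\end{proof}

This $\g$ is not regular. The closed subalgebras $\{(0,0,0,d)\mid d\in D\}$ and $\{(0,d,0,d)\mid d\in D\}$ commute, and their sum is not closed.

\appendix

\section{Quoted results}\label{Sec:app}

The facts in the first proposition are due to Mackey, Blattner, Fell and Greenleaf. They are collected with references in \cite[Section~2]{EK}, and need no countability assumption.

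\begin{proposition}\label{Prop:ind}
Let $H$ be a locally compact group, $R$ a closed subgroup, and $N$ a closed normal subgroup. Let $\pi$, $\sigma$ and $\rho$ be representations of $H$, $R$ and $N$ respectively.
\begin{enumerate}
\item Induction can be done in stages, and commutes with conjugation. We have $\pi\otimes\Ind_R^H\sigma\cong\Ind_R^H(\pi|_R\otimes\sigma)$.
\item Restriction, induction and tensor products preserve weak containment.
\item $(\Ind_N^H\rho)|_N\sim\{x\cdot\rho\mid x\in H\}$.
\item If $H/N$ is abelian and $\Gamma$ is dense in its dual, then $\Ind_N^H(\pi|_N)\sim\{\gamma\otimes\pi\mid\gamma\in\Gamma\}$.
\item If $H$ is amenable, then $\pi\prec\Ind_R^H(\pi|_R)$.
\item If $\rho$ is irreducible, then only scalars commute with both $\Ind_N^H\rho$ and the multiplication operators from $C_0(H/N)$.
\end{enumerate}
\end{proposition}

For a locally compact group $G$, Fell \cite{F} constructs the {\em subgroup $C^*$-algebra}, which has a canonical surjection onto $C^*(H)$ for every $H\in\Sub(G)$. A non-zero representation $\pi$ of $H$ thus gives a representation $(H,\pi)$ of this algebra, and weak containment of such objects refers to this algebra. A net $(H_i,\pi_i)$ {\em converges} to $(H,\pi)$ if every subnet weakly contains $(H,\pi)$.

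\begin{proposition}[{\cite[Sections~2--4]{F}}]\label{Prop:Fell}
Suppose that $(H_i,\pi_i)\to(H,\pi)$.
\begin{enumerate}
\item We have $H_i\to H$.
\item If $M_i\subset H_i$ and $M_i\to M$ in $\Sub(G)$, then $(M_i,\pi_i|_{M_i})\to(M,\pi|_M)$.
\item We have $\Ind_H^G\pi\prec\{\Ind_{H_i}^G\pi_i\}_i$.
\end{enumerate}
Moreover,
\begin{enumerate}
\setcounter{enumi}{3}
\item for characters, $(H_i,\chi_i)\to(H,\chi)$ if and only if the graphs converge in $\Sub(G\times\T)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{Lem:net}
If an irreducible representation $\sigma$ of a $C^*$-algebra is weakly contained in a set $\cF$ of representations, then a net in $\cF$ converges to $\sigma$.
\end{lemma}

\begin{proof}
Since $\ker\sigma$ is prime, the ideals $J$ with $\sigma(J)\neq0$ are directed by reverse inclusion. For each of them, choose $\pi_J\in\cF$ with $\pi_J(J)\neq0$. An ideal on which a subnet of $(\pi_J)$ vanishes cannot be one of these $J$, and so $\sigma$ vanishes on it.
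\end{proof}

The next proposition is part of the Lazard correspondence (\cite{L}, see also \cite[Chapters~9 and 10]{Kh}). Subalgebras and ideals are $\Lambda$-submodules, and $[R,N]_\g$ is the additive span of the brackets.

\begin{proposition}\label{Prop:Laz}
Let $\g$ be a Lie algebra over $\Lambda=\Z[1/k!]$ of class at most $k$. The Campbell--Hausdorff formula makes $\g$ a nilpotent group of class at most $k$ in which $xux^{-1}=e^{\ad x}u$, and every subalgebra is a subgroup. A subalgebra $R$ normalizes a subalgebra $N$ in this group if and only if $[R,N]_\g\subset N$, and then $xN=x+N$ for $x\in R$. If moreover $N\subset R$, then $[R,N]=[R,N]_\g$.
\end{proposition}

The last proposition is used only in Section~\ref{Sec:typeI}. Its first part is Mackey's normal subgroup theorem in the form given in \cite{Gr}, and its second part is from \cite{Gl}.

\begin{proposition}\label{Prop:Green}
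Let $H$ be a second countable locally compact group, and $\pi$ be an irreducible representation of $H$.
\begin{enumerate}
\item Let $N$ be a closed normal subgroup and $Q\in\Prim C^*(N)$. Suppose that $xN\mapsto x\cdot Q$ is a homeomorphism of $H/N$ onto a locally closed set, and that $\ker(\pi|_N)=\bigcap_x x\cdot Q$. Then $\pi\cong\Ind_N^H\rho$ for an irreducible representation $\rho$ with kernel $Q$.
\item If every irreducible representation with the same kernel as $\pi$ in $C^*(H)$ is equivalent to $\pi$, then $\pi(C^*(H))$ contains the compact operators.
\end{enumerate}
\end{proposition}

\begin{thebibliography}{CMP}

\bibitem[BS]{BS}
Boyarchenko, M.; Sabitova, M. {\it The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem.} Israel J. Math. {\bf 165} (2008), 67--91.

\bibitem[Br]{Br}
Brown, I. D. {\it Dual topology of a nilpotent Lie group.} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 407--411.

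\bibitem[CMP]{CMP}
Carey, A. L.; Moran, W.; Pearce, C. E. M. {\it A Kirillov theory for divisible nilpotent groups.} Math. Ann. {\bf 301} (1995), 119--133.

\bibitem[EK]{EK}
Echterhoff, S.; Kl\"uver, H. {\it A general Kirillov theory for locally compact nilpotent groups.} J. Lie Theory {\bf 22} (2012), 601--645. arXiv:1107.5486.

\bibitem[F]{F}
Fell, J. M. G. {\it Weak containment and induced representations of groups. II.} Trans. Amer. Math. Soc. {\bf 110} (1964), 424--447.

\bibitem[Gl]{Gl}
Glimm, J. {\it Type I $C^*$-algebras.} Ann. of Math. (2) {\bf 73} (1961), 572--612.

\bibitem[Gr]{Gr}
Green, P. {\it The local structure of twisted covariance algebras.} Acta Math. {\bf 140} (1978), 191--250.

\bibitem[H]{H}
Howe, R. E. {\it The Fourier transform for nilpotent locally compact groups. I.} Pacific J. Math. {\bf 73} (1977), 307--327.

\bibitem[J]{J}
Joy, K. I. {\it A description of the topology on the dual space of a nilpotent Lie group.} Pacific J. Math. {\bf 112} (1984), 135--139.

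\bibitem[Ka]{Ka}
Katsura, T. {\it Ideal structure of $C^*$-algebras of singly generated dynamical systems.} Preprint 2021.

\bibitem[Kh]{Kh}
Khukhro, E. I. {\it $p$-automorphisms of finite $p$-groups.} London Math. Soc. Lecture Note Series, {\bf 246}. Cambridge University Press, Cambridge, 1998.

\bibitem[Ki]{Ki}
Kirillov, A. A. {\it Unitary representations of nilpotent Lie groups.} Uspehi Mat. Nauk {\bf 17} (1962), no. 4, 57--110.

\bibitem[L]{L}
Lazard, M. {\it Sur les groupes nilpotents et les anneaux de Lie.} Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 71} (1954), 101--190.

\end{thebibliography}
\end{document}
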